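# Observability and Observer Design for Switched Linear Systems with Unknown and Arbitrarily Fast Switching

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study state estimation for switched linear systems when the switching signal is unknown, no dwell time is imposed, and the measurements are noisy. A finite algebraic test characterizes the systems whose state can be estimated robustly from arbitrarily short data windows. For these systems we construct an observer with a Hölder error bound. We then determine how many sensors a generic system needs. With $m$ modes and $k$ known inputs, $2m+k$ sensors suffice in every state dimension, and $2m-2+k$ do not unless they measure the whole state. For $m\ge4$ the exact threshold is $2m-1+k$. If the output matrix depends on the mode, $k+2$ sensors suffice for any number of modes. Applications are given to output feedback and to switched differential-algebraic equations.

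## 1. Introduction

Switched systems describe plants whose dynamics change abruptly among finitely many modes. What can be learned about their state depends on how much is known about the switching signal. This article treats the case in which the signal is neither measured nor restricted in speed.

For a known signal, Tanwani, Shim and Liberzon (2013) construct observers for switched ordinary differential equations (ODEs). Tanwani and Trenn (2019) treat switched differential-algebraic equations (DAEs) under an interval-wise detectability assumption. Both designs compute their corrections from the modes and the switching times.

For an unknown signal, the established conditions compare the exact outputs of different modes between switches or across a switch (Vidal et al., 2003; Babaali and Pappas, 2005; De Santis et al., 2009; Küsters and Trenn, 2018). Applying them to noisy data requires each mode to last long enough to be recognized. Alternatively, the effect of switching can be treated as an unknown input (Hautus, 1983). For generic mode matrices that input acts in all directions, so the whole state has to be measured. The following example shows that noise and fast switching together create a real obstruction.

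**Example 1.** Consider $\dot x=A_\sigma x$, $y=x_1+x_2$, with
$$A_1=\operatorname{diag}(0,-1),\qquad A_2=\operatorname{diag}(3,2).$$
The four eigenvalues are distinct, so the exact output determines the state under every switching signal. Rapid switching that spends two thirds of the time in mode 1 produces a solution close to $(\mathrm e^t,0)$. Spending one third of the time in mode 1 produces a solution close to $(0,\mathrm e^t)$. By Lemma 3 below, the two outputs can be made to differ by less than $\varepsilon\mathrm e^{-t}$, for any $\varepsilon>0$. Hence no estimator has bounded error, even under exponentially vanishing noise.

Our main contribution is that this obstruction disappears for generic systems once the number of sensors exceeds a threshold that is independent of the state dimension. For sensors common to all modes, the threshold is $2m-1+k$ when $m\ge4$. For $m=2,3$ we determine it only up to one sensor.

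The closest earlier results concern smooth nonlinear systems. Gauthier and Kupka (1996) prove generic observability when there are more outputs than known inputs. Busvelle and Gauthier (2003) prove that one unknown function is generically identifiable from three outputs, but not from fewer. These results suggest our threshold, since two copies of the plant contain $2(m-1)+k$ free functions. They do not imply it, because they perturb the system in a function space, whereas we may perturb only finitely many matrix entries. Martinelli (2022) studies observability of a given nonlinear system with smooth unknown inputs. Balde, Jouan and Naciri (2012) relate convexified switching to bilinear observability in order to study stability.

Section 2 introduces the system class and the tools. Section 3 characterizes robust observability, and Section 4 constructs the observer. The main results, Theorems 8 and 9, are proved in Section 5. Section 6 contains the applications.

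## 2. Preliminaries

### 2.1. Switched systems

We consider
$$\dot x=A_\sigma x+Bu,\qquad y=C_\sigma x, \tag{1}$$
with $x\in\mathbb R^n$, $u\in\mathbb R^k$, $y\in\mathbb R^p$ and $m\ge2$ modes. The case $k=0$ is allowed. The input is known, measurable and locally bounded. The unknown signal $\sigma$ takes values in $\{1,\dots,m\}$ and is an arbitrary piecewise constant function. The sensors are called *common* if $C_1=\dots=C_m=C$.

For $\nu\in\mathbb R^m$ put $A(\nu)=\sum\nu_iA_i$ and $C(\nu)=\sum\nu_iC_i$. We also regard $A=(A_1,\dots,A_m)$ as the linear map on $\mathbb R^m\otimes\mathbb R^n$ given by $A(\nu\otimes x)=A(\nu)x$. Prescribing the images of $j$ independent tensors imposes $nj$ independent linear equations on $A$.

The unit vectors are $e_i$, and $\mathbf 1$ is the vector of ones. The letter $K$ denotes constants that may change from line to line.

### 2.2. Averaged solutions

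Let $\mathcal W$ be the set of nonnegative $m\times m$ matrices whose entries sum to one. For $w\in\mathcal W$, let $\mu$ and $\tilde\mu$ be the vectors of row and column sums. The entry $w_{ij}$ represents the fraction of time during which one copy of (1) is in mode $i$ and a second copy is in mode $j$. For $v=(x,\tilde x)$ define
$$F(v,w,u)=\big(A(\mu)x+Bu,\ A(\tilde\mu)\tilde x+Bu\big),\qquad G(v,w)=\sum_{i,j}w_{ij}|C_ix-C_j\tilde x|.$$

**Definition 2.** An *ambiguous pair* is a real analytic triple $(v,w,u)$ on an interval, with $w(t)\in\mathcal W$, such that
$$\dot v=F(v,w,u),\qquad G(v,w)=0,\qquad x\not\equiv\tilde x.$$
Its *edge set* is $\mathcal E=\{(i,j):w_{ij}\not\equiv0\}$.

By analyticity, $C_ix\equiv C_j\tilde x$ for all $(i,j)\in\mathcal E$. The next lemma is an elementary form of the relaxation theorem of Ingalls, Sontag and Wang (2003).

**Lemma 3.** *Consider an ambiguous pair on $[0,T]$, or on $[0,\infty)$ with $T=\infty$. For every $\varepsilon>0$ there are two solutions of (1), with input $u$, whose states are within $\varepsilon\mathrm e^{-t}$ of $x$ and $\tilde x$ and whose outputs differ by at most $\varepsilon\mathrm e^{-t}$.*

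**Proof.** On each cell of a locally finite partition, let $(\sigma,\tilde\sigma)$ take each value $(i,j)\in\mathcal E$ for a time equal to the integral of $w_{ij}$ over that cell. Then $Q(t)=\int_0^t(A_\sigma-A(\mu))\,ds$ vanishes at the partition points. Refining the partition makes $|Q|$ smaller than any prescribed positive continuous function.

Let $\Phi$ be the transition matrix of $A_\sigma$, and put
$$e(t)=Q(t)x(t)+\int_t^T\Phi(t,s)\,(Q\dot x-A_\sigma Qx)(s)\,ds.$$
Since $|\Phi(t,s)|\le\mathrm e^{K|t-s|}$, we can make $\mathrm e^t|e(t)|$ uniformly as small as desired. Differentiation gives $\dot e=A_\sigma e+(A_\sigma-A(\mu))x$, so $x+e$ solves (1). Treat the second copy in the same way. The outputs are close because $C_\sigma x=C_{\tilde\sigma}\tilde x$. ∎

### 2.3. Semialgebraic tools

A property is *generic* if it holds outside a proper algebraic subset of the parameter space. We use the following facts (Bochnak, Coste and Roy, 1998).

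- A semialgebraic set has the same dimension as its Zariski closure, and the fibre dimension formula holds for semialgebraic maps.
- A semialgebraic family of nonempty sets over a semialgebraic analytic manifold has a selection that is analytic on some nonempty open subset.
- If $f,g\ge0$ are continuous semialgebraic functions on a compact set and $g^{-1}(0)\subseteq f^{-1}(0)$, then $f\le Kg^\theta$ for some $\theta>0$. This is Łojasiewicz's inequality.

**Lemma 4 (Counting).** *Let $\mathcal J$ be a semialgebraic set of data. Suppose each datum imposes affine equations of rank at least $\rho$ on a parameter in $\mathbb R^L$, with coefficients depending semialgebraically on the datum. Call $\eta=\dim\mathcal J-\rho$ the excess. For a generic parameter, the set of compatible data has dimension at most $\eta$, and it is empty if $\eta<0$.*

**Proof.** The set of compatible pairs has dimension at most $L+\eta$. Hence the parameters whose fibre is nonempty and has dimension greater than $\eta$ form a semialgebraic set of dimension less than $L$. ∎

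## 3. Observability Notions

**Definition 5.** System (1) is *robustly observable* if for all $h,\varepsilon>0$ there is $\delta>0$ with the following property. Any two solutions on $[0,h]$, with the same input and arbitrary switching signals, that satisfy
$$R:=|x(h)|+|\tilde x(h)|+\|u\|_\infty\le1,\qquad \|y-\tilde y\|_\infty\le\delta$$
also satisfy $|x(h)-\tilde x(h)|\le\varepsilon$.

This property is necessary for noise-tolerant estimation from short windows, since $\tilde y$ can be presented as a noisy measurement of $y$.

To test it, we use an algebraic version of the zero dynamics algorithm (Isidori, 1995). Put $Y_0=\mathbb R^{2n}$. Given $Y_\ell$, let $f$ be a vector of generators of its vanishing ideal, and set
$$\Gamma_\ell=\{v\in Y_\ell:\ G(v,w)=0,\ Df(v)F(v,w,u)=0\ \text{ for some }w\in\mathcal W,\ u\in\mathbb R^k\}.$$
Let $Y_{\ell+1}$ be the Zariski closure of $\Gamma_\ell$. This decreasing chain of algebraic sets stabilizes after finitely many steps at a set $Y_*$. Taking $w_{11}=1$ shows that every $Y_\ell$ contains the diagonal $\Delta=\{x=\tilde x\}$.

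**Theorem 6.** *The following statements are equivalent.*

*(a) System (1) is robustly observable.*

*(b) There is no ambiguous pair.*

*(c) $Y_*=\Delta$.*

*(d) There is $\theta\in(0,1]$ such that, for every $h>0$ and some $K=K(h)$, any two solutions with the same input satisfy*
$$|x(h)-\tilde x(h)|\le K R^{1-\theta}\Big(\int_0^h|y-\tilde y|\,dt\Big)^{\theta}. \tag{2}$$

**Proof.** Clearly (d) implies (a).

*(a)⇒(b).* Given an ambiguous pair, shift time and choose $h$ with $x(h)\ne\tilde x(h)$. Scale $(v,u)$ so that $R\le1/2$. Lemma 3 then contradicts (a).

*(b)⇒(c).* Suppose an irreducible component $Y$ of $Y_*$ is not contained in $\Delta$. The set $\Gamma_*$ is Zariski dense in $Y_*$, so $\Gamma_*\cap Y$ has the same dimension as $Y$. It therefore contains a nonempty open subset $O$ of the nonsingular part of $Y$ that avoids $\Delta$ and the other components.

On $O$ we have $\ker Df(v)=T_vO$. After shrinking $O$, select $w(v)$ and $u(v)$ analytically in the definition of $\Gamma_*$. The vector field $F(v,w(v),u(v))$ is tangent to $O$, and its integral curves are ambiguous pairs.

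*(c)⇒(d).* Scale so that $R=1$. Then $v=(x,\tilde x)$ is bounded and Lipschitz on $[0,h]$, with constants depending only on $h$ and the system. It suffices to consider $\int_0^h|y-\tilde y|\le\delta$ with $0<\delta\le1$.

We claim that for every $\ell$ there is $\theta\in(0,1]$ such that
$$\operatorname{dist}(v(t),Y_\ell)\le K\delta^\theta\quad\text{outside a set of times of measure at most }K\delta^\theta. \tag{3}$$
This is trivial for $\ell=0$. Assume it for $\ell$, let $\mathcal T$ be the set of times where the inequality holds, and put $\rho=\delta^{\theta/3}$. Then $f(v(t))=O(\rho^3)$ on $\mathcal T$.

Suppose $t,t'\in\mathcal T$ and $\rho^2\le|t-t'|\le\rho$. Let $w_{ij}$ be the fraction of time between $t$ and $t'$ spent in the mode pair $(i,j)$, and let $\bar u$ be the average input. Taylor expansion gives
$$f(v(t'))-f(v(t))=(t'-t)\big[Df(v(t))F(v(t),w,\bar u)+O(\rho)\big].$$
Also $G(v(t),w)\le\delta/\rho^2+K\rho\le K\rho$. Hence the function $g=|f|+|Df\,F|+G$ is $O(\rho)$ at $(v(t),w,\bar u)$.

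At every zero of $g$ the point $v$ lies in $Y_{\ell+1}$. Łojasiewicz's inequality therefore gives $\operatorname{dist}(v(t),Y_{\ell+1})\le K\rho^{\theta'}$. By homogeneity of the sets $Y_\ell$ we may rescale $(v,\bar u)$ into the unit ball, so $\theta'$ does not depend on $h$.

Among the times in $\mathcal T$ with no such partner $t'$, any two are less than $\rho^2$ or more than $\rho$ apart. Their measure is thus at most $(h/\rho+1)\rho^2$. This proves (3) for $\ell+1$.

Finally, apply (3) to $Y_*=\Delta$. For small $\delta$ there is a time within $K\delta^\theta$ of $h$ at which $|x-\tilde x|\le K\delta^\theta$. The Lipschitz bound gives (2). ∎

## 4. Observer Design

Suppose the plant is $\dot x=A_\sigma x+Bu+d$ and the measurement is $y_{\rm m}=C_\sigma x+\omega$, with unknown $d$ and $\omega$. We use a moving-horizon observer. For this approach in discrete time, see Alessandri et al. (2005).

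Fix $h>0$. At time $t\ge h$, let $J$ be the infimum of
$$\int_{t-h}^t|C_{\tilde\sigma}\tilde x-y_{\rm m}|\,ds$$
over all solutions $(\tilde x,\tilde\sigma)$ of (1) with input $u$. If $J>0$, choose a solution with cost at most $2J$ and put $\hat x(t)=\tilde x(t)$. If $J=0$, let $\hat x(t)$ be the limit of $\tilde x(t)$ along a minimizing sequence.

**Theorem 7.** *If (1) is robustly observable, this observer is well defined. For all switching signals and all $t\ge h$,*
$$|\hat x(t)-x(t)|\le K\big(r(t)^{1-\theta}\delta(t)^\theta+\delta(t)\big), \tag{4}$$
*where $r(t)=|x(t)|+\|u\|_{L^\infty(t-h,t)}$ and $\delta(t)=\int_{t-h}^t(|d|+|\omega|)\,ds$. In particular, the estimate is exact when $d=\omega=0$.*

**Proof.** Consider two solutions of (1) with output distance $\delta$ in $L^1$. Put $e=|x(t)-\tilde x(t)|$ and $r=|x(t)|+\|u\|_\infty$. By (2), $e\le K(2r+e)^{1-\theta}\delta^\theta$. Distinguishing $e\le r$ from $e>r$ gives
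$$e\le K(r^{1-\theta}\delta^\theta+\delta). \tag{5}$$
If $J=0$, this shows that the endpoints of a minimizing sequence are bounded and form a Cauchy sequence.

The undisturbed solution with the true signal $\sigma$ and the true endpoint $x(t)$ has cost at most $K\delta(t)$, by Gronwall's inequality. Hence $J\le K\delta(t)$. Applying (5) to this solution and the selected one, or the minimizing sequence, gives (4). ∎

## 5. The Number of Sensors for Generic Systems

**Theorem 8 (Common sensors).** *Fix $C\in\mathbb R^{p\times n}$ of rank $p$, with $1\le p<n$.*

*(i) Suppose that $p\ge2m+k$, or that $m\ge4$ and $p=2m-1+k$. Then, for every $B$, system (1) is robustly observable for generic $A$.*

*(ii) If $p\le2m-2+k$, then for generic $(A,B)$ it is not robustly observable.*

*(iii) If $p\le2m-2+k$, there is a nonempty open set of $(A,B)$ with the following property. For every $\varepsilon>0$, there are two solutions with the same input such that $|y(t)-\tilde y(t)|\le\varepsilon\mathrm e^{-t}$ for all $t\ge0$, while $|x(t)-\tilde x(t)|\to\infty$.*

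For $m\ge4$, the least number of common sensors is therefore $\min\{n,\,2m-1+k\}$. Part (iii) shows that below the threshold even detectability in the presence of noise fails on an open set.

**Theorem 9 (Mode-dependent sensors).** *Let $p\ge k+2$. For all $n$, $m$ and $B$, system (1) is robustly observable for generic $(A_1,\dots,A_m,C_1,\dots,C_m)$.*

### 5.1. Too few sensors

**Proof of Theorem 8(ii) and (iii).** Choose coordinates with $C=[I_p\ \ 0]$, and put $S=\{(x,\tilde x):Cx=C\tilde x\}$. We first construct one special system. Let
$$x=e_1,\qquad \tilde x=e_1+e_n,\qquad V'=\operatorname{span}(e_2,\dots,e_{n-1}).$$
Put $f=e_2$ if $p\ge2$, and $f=0$ otherwise. Fix distinct positive probability vectors $\mu,\tilde\mu$. Complete $\nu_0=\mu-\tilde\mu$ to a basis $\nu_0,\dots,\nu_{m-2}$ of $\mathbf 1^\perp$. Define $H=A(\mu)$ and $\tilde H=A(\tilde\mu)$ by
$$Hx=0,\quad H\tilde x=\tilde x+f,\quad H|_{V'}=I,\qquad \tilde H\tilde x=0,\quad \tilde Hx=x,\quad \tilde H|_{V'}=-I.$$
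The matrices $A(\nu_l)$, $l\ge1$, and $B$ are still free. Choose them so that the $2(m-2)+k$ vectors consisting of $A(\nu_l)x$, $A(\nu_l)\tilde x$ and the columns of $B$ lie in $V'$ and include $e_3,\dots,e_p$. This is possible because $p-2\le2(m-2)+k$.

*Part (iii).* Consider the map
$$\Psi(v,\mu,\tilde\mu,u,\lambda)=\big(A(\mu)x+Bu-\lambda x,\ A(\tilde\mu)\tilde x+Bu-\lambda\tilde x\big),\qquad v\in S.$$
It vanishes at the chosen point with $u=0$ and $\lambda=0$. We show that its derivative there is onto.

Let the row vectors $(\phi,\tilde\phi)$ annihilate the image. Varying $v$ gives $\phi H=\gamma C$ and $\tilde\phi\tilde H=-\gamma C$ for some row $\gamma$. It follows that
$$\phi=\tilde\phi=\gamma C\ \text{ on }V',\qquad \gamma_1=0,\qquad \phi(\tilde x+f)=0,\qquad \tilde\phi x=0.$$
Varying each of the two weights in the direction $\nu_0$ gives $\phi x=0$ and $\tilde\phi(\tilde x+f)=0$. Varying $\lambda$ then gives $\tilde\phi\tilde x=0$, so $\gamma Cf=0$. The remaining variations give $\gamma_3=\dots=\gamma_p=0$. Thus $\gamma=0$, and hence $\phi=\tilde\phi=0$.

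Replacing each $A_i$ by $A_i+I$ moves this regular zero to $\lambda=1$. By the implicit function theorem, every nearby $(A,B)$ has a zero with $\lambda>0$, $x\ne\tilde x$ and positive weights. Then $(\mathrm e^{\lambda t}v,\ \mu\tilde\mu^\top,\ \mathrm e^{\lambda t}u)$ is an ambiguous pair on $[0,\infty)$. Lemma 3 proves (iii).

*Part (ii).* Keep $\mu,\tilde\mu$ fixed and define
$$L_A:S\to\mathbb R^p,\qquad L_Av=C(Hx-\tilde H\tilde x),$$
$$M(\nu,\tilde\nu,u)=CA(\nu)x-CA(\tilde\nu)\tilde x+C(H-\tilde H)Bu,\qquad \nu,\tilde\nu\in\mathbf 1^\perp.$$
At the special system, $L_A$ is onto because $H-\tilde H$ is invertible. The map $M$ is onto because its image contains $e_1$, $Cf$ and $e_3,\dots,e_p$.

Project the special $v$ orthogonally onto $\ker L_A$. The result is a rational function of $A$ that equals $v$ at the special system. Hence, for generic $(A,B)$, there is $v\in\ker L_A$ with $x\ne\tilde x$ at which $M$ is onto.

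Now regard $(v,\mu,\tilde\mu)$ as the state and $(\dot\mu,\dot{\tilde\mu},u)$ as the control. Then
$$\tfrac{d^2}{dt^2}\,C(x-\tilde x)=M(\dot\mu,\dot{\tilde\mu},u)+C(H^2x-\tilde H^2\tilde x).$$
A local analytic feedback makes the right side zero. Both $C(x-\tilde x)$ and its first derivative vanish initially, and the weights stay positive for a short time. With $w=\mu\tilde\mu^\top$ we obtain an ambiguous pair, and Theorem 6 applies. ∎

### 5.2. Counting derivatives of an ambiguous pair

By Theorem 6, it remains to exclude ambiguous pairs for generic parameters. Put $z=\mu\otimes x$ and $\tilde z=\tilde\mu\otimes\tilde x$. Differentiating the dynamics gives linear equations for $A$:
$$Az^{(j)}=x^{(j+1)}-Bu^{(j)},\qquad A\tilde z^{(j)}=\tilde x^{(j+1)}-Bu^{(j)}. \tag{6}$$
We write $x^{(<j)}$ for the list $x,\dot x,\dots,x^{(j-1)}$. Since $(\mathbf 1^\top\otimes I)z^{(j)}=x^{(j)}$, independence of $x^{(<j)}$ implies independence of $z^{(<j)}$.

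We pass freely to subintervals on which all ranks in use are constant and the coefficients of linear relations are analytic. In each case we apply Lemma 4 to finitely many derivatives at one time, restricted by the stated rank conditions. All orders are bounded in terms of $m$ and $n$, so there are finitely many cases.

Scaling $(x,\tilde x,u)$ produces a one-dimensional family of compatible data. Call a pair *stationary* if $\mu$, $\tilde\mu$ and the line $\mathbb Rv$ are constant. For a nonstationary pair, scaling and varying the time produce a two-dimensional family. Therefore:

> An excess $\eta\le0$ excludes a case for generic parameters. For nonstationary pairs, $\eta\le1$ is enough.

**Lemma 10.** *Let $U_0\subseteq\mathbb R^m$ be a subspace of dimension $q_0$. Let $X\subseteq\mathbb R^n$ be a subspace that is zero or has codimension at least $q_0+k$. For generic $A$, the equation $\dot x=A(\mu)x+Bu$ has no analytic solution with $\mu\in U_0$, $\mathbf 1^\top\mu=1$, $x\in X$ and $x\not\equiv0$.*

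**Proof.** Assume $X\ne0$. Let $\ell\ge1$ be the first order with $x^{(\ell)}\in\operatorname{span}x^{(<\ell)}$. The data $x^{(<\ell)}$, $x^{(\ell)}$ and $(\mu,u)^{(<\ell)}$ have at most
$$\ell(n-q_0-k)+\ell+\ell(q_0-1+k)=n\ell$$
parameters. Equations (6) for $z^{(<\ell)}$ have rank $n\ell$. Hence $\eta\le0$. ∎

**The setting.** In the rest of this subsection we assume that $x,\tilde x$ are linearly independent and that $\mu\ne\tilde\mu$. Since both weights sum to one, they are independent too. Let
$$U=\operatorname{span}\{(e_i,e_j):(i,j)\in\mathcal E\},\qquad S=\{v:C_ix=C_j\tilde x\ \text{ for }(i,j)\in\mathcal E\}.$$
For common sensors we enlarge $\mathcal E$ to the set of all pairs. Define
$$q=\dim U,\qquad c=\operatorname{codim}S,\qquad s=2n-c,\qquad \kappa=c-(q-1)-k.$$
Each derivative of $(\mu,\tilde\mu)$ has $q-1$ parameters, so $\kappa$ counts constraints minus free functions. We also need
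$$q_1=\dim\{\nu:(\nu,0)\in U\},\qquad c_1=\operatorname{codim}\{x:(x,0)\in S\},\qquad c_2=c-c_1.$$
The projection of $S$ onto its second factor has dimension $n-c_2$.

**The first relation.** Let $b\ge1$ be the first order at which $z^{(\le b)},\tilde z^{(\le b)}$ are linearly dependent. The *basic data* are $v^{(\le b)}$ and $(\mu,\tilde\mu,u)^{(<b)}$. Equations (6) for $j<b$ have rank $2nb$, so the basic excess is
$$\eta_0=s(b+1)+(q-1+k)b-2nb=s-\kappa b. \tag{7}$$
If $b$ is large, this already suffices. If $b$ is small, the linear dependence supplies further constraints. Write it as
$$\sum_{j=0}^b\big(\alpha_jz^{(j)}+\tilde\alpha_j\tilde z^{(j)}\big)=0. \tag{8}$$
After exchanging the two copies if necessary, $\tilde\alpha_b\ne0$. The spaces and constants above refer to this ordering. Put $V=\operatorname{span}(x,\tilde x)$. By Leibniz's rule,
$$\sum_{i=1}^b\big(g_i\otimes x^{(i)}+\tilde g_i\otimes\tilde x^{(i)}\big)\in\mathbb R^m\otimes V,\qquad g_i=\sum_{j=i}^b\binom ji\alpha_j\mu^{(j-i)}, \tag{9}$$
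with $\tilde g_i$ defined likewise. Condition (9) involves only the basic data and the $2b$ coefficients with $j\ge1$. Normalizing these coefficients leaves $2b-1$ parameters. Let
$$r=\dim\operatorname{span}\{g_i,\tilde g_i:1\le i\le b\}\ge1.$$

We will use the following observation twice:
$$\dot{\tilde z}\in\operatorname{span}(z,\tilde z)\quad\Longrightarrow\quad\dot{\tilde x}\in\mathbb R\tilde x\ \text{ and }\ \dot{\tilde\mu}=0. \tag{10}$$
To see it, reduce the relation modulo $\mathbb R^m\otimes\tilde x$. Independence of $\mu,\tilde\mu$ shows that the coefficient of $z$ is zero and that $\dot{\tilde x}\in\mathbb R\tilde x$. It follows that $\dot{\tilde\mu}\in\mathbb R\tilde\mu$, and $\mathbf 1^\top\dot{\tilde\mu}=0$ gives $\dot{\tilde\mu}=0$.

**Lemma 11.** *Suppose that $\kappa\ge1$ and $\kappa+q-q_1\ge3$. Suppose also that $c_1=n$ or $c_1\ge q_1+k+1$. For generic $A$, no pair in the above setting is stationary or has a relation with $r=1$.*

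**Proof.** For a stationary pair, $\dot v=\lambda v$. The data $(v,\mu,\tilde\mu,u,\lambda)$ have $s+q+k$ parameters and impose $2n$ independent equations. Thus $\eta\le1-\kappa\le0$.

Now let the pair be nonstationary, with $r=1$. If $a\ge1$ were the largest index with $\alpha_a\ne0$, then $g_a=\alpha_a\mu$ and $\tilde g_b=\tilde\alpha_b\tilde\mu$ would be independent. Hence $\alpha_1=\dots=\alpha_b=0$.

If $b\ge2$, the vector $\tilde g_{b-1}=\tilde\alpha_{b-1}\tilde\mu+b\tilde\alpha_b\dot{\tilde\mu}$ is a multiple of $\tilde\mu$, so $\dot{\tilde\mu}=0$. If $b=1$, the same conclusion follows from (10). Reducing (8) modulo $\tilde\mu\otimes\mathbb R^n$ gives $\alpha_0=0$. Therefore $\tilde x^{(b)}$ lies in $\tilde V=\operatorname{span}\tilde x^{(<b)}$, and $\tilde V$ is a constant space of dimension $b$.

Let $a$ be the least integer $a\ge b$ with $x^{(a)}\in\operatorname{span}x^{(<a)}$. Then $z^{(<a)},\tilde z^{(<b)}$ are independent. Indeed, suppose that a first dependence occurred at $z^{(j)}$ with $b\le j<a$. Apply a functional on $\mathbb R^m$ that kills $\tilde\mu$ but not $\mu(t)$. This gives $x^{(j)}\in\operatorname{span}x^{(<j)}$, contrary to the choice of $a$.

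We count the data as follows.

- The vectors $\tilde x^{(<b)}$ and $\tilde x^{(b)}\in\tilde V$ have at most $b(n-c_2)+b$ parameters, and $u^{(<a)}$ has $ak$.
- By (6), these data determine $A(\tilde\mu)$ on $\tilde V$. They therefore determine all $\tilde x^{(j)}$ with $j<a$.
- Each $x^{(j)}$ with $j<a$ then has $n-c_1$ parameters, and $x^{(a)}$ has at most $a$.
- The weights and their derivatives of order less than $a$ have at most $q-1+(a-1)q_1$ parameters.

Equations (6) have rank $n(a+b)$. With $q_2=q-1-q_1$, we obtain
$$\eta\le q_2-a(c_1-1-k-q_1)-b(c_2-1).$$
If $c_1=n$, then $x$ is a fixed linear function of $\tilde x$, so $a=b$. Otherwise the right side is nonincreasing in $a$. In both cases
$$\eta\le q_2-b(\kappa-2+q_2)\le2-\kappa\le1,$$
where we used $\kappa-2+q_2\ge0$. ∎

### 5.3. Common sensors

**Proof of Theorem 8(i).** Put $\xi=x-\tilde x$. Lemma 10, with $U_0=\mathbb R^m$ and $X=\ker C$, excludes $Cx\equiv0$. Applied to $\xi$ with zero input, it also excludes $\mu\equiv\tilde\mu$. On a subinterval we therefore have $Cx=C\tilde x\ne0$, $\xi\ne0$ and $\mu\ne\tilde\mu$. In particular, $x$ and $\tilde x$ are independent.

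Here
$$q=2m-1,\qquad q_1=m-1,\qquad c=c_1=p,\qquad \kappa=p-2m+2-k\ge1.$$
Lemma 11 applies, so we may assume that the pair is nonstationary and $r\ge2$.

If $z^{(b)}-\tilde z^{(b)}\in\operatorname{span}(z^{(<b)},\tilde z^{(<b)})$, choose (8) with $\alpha_b=-\tilde\alpha_b$. Put
$$N=n-p-1\ge0,\qquad P=p-1,\qquad \bar g_i=g_i+\tilde g_i,\qquad r'=\dim\operatorname{span}\{\bar g_1,\dots,\bar g_b\}.$$
Then $s=2N+P+3$. Also $r'\ge1$, because $\bar g_b=\alpha_b\mu+\tilde\alpha_b\tilde\mu\ne0$. Adding the normalized coefficients to the basic data raises (7) by $2b-1$. We now make three deductions.

*Conditions on the state derivatives.* The sum in (9) equals
$$\sum_{i=1}^b\big(\bar g_i\otimes\tilde x^{(i)}+g_i\otimes\xi^{(i)}\big).$$
In the basic data, $\tilde x^{(i)}\in\mathbb R^n$ and $\xi^{(i)}\in\ker C$ are free. Their images modulo $V$ range over spaces of dimensions $n-2$ and $N$, since $V\cap\ker C=\mathbb R\xi$. Thus (9) imposes
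$$r'(n-2)+(r-r')N=rN+r'P$$
independent linear conditions.

*Conditions on the weights.* Fix $\mu^{(<b)}$ and $\alpha_1,\dots,\alpha_b$. The map
$$(\tilde\mu^{(<b)},\tilde\alpha_1,\dots,\tilde\alpha_b)\longmapsto[\bar g_1\ \cdots\ \bar g_b]\in\mathbb R^{m\times b}$$
has a domain of dimension $mb$, and it is injective where $\tilde\alpha_b\ne0$. Indeed, $\mathbf 1^\top\tilde g_i=\tilde\alpha_i$, and the vectors $\tilde g_b,\tilde g_{b-1},\dots$ then determine $\tilde\mu,\dot{\tilde\mu},\dots$ successively. Requiring rank $r'$ therefore removes at least $(m-r')(b-r')$ parameters. These rank conditions are invariant under scaling the coefficients, so normalization does not affect the deduction.

*One further condition.* If $\alpha_b=-\tilde\alpha_b$, then $\mathbf 1^\top\bar g_b=0$. This removes one more parameter, because the variety of matrices of rank at most $r'$ is irreducible and is not contained in that hyperplane.

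Otherwise $z^{(b)}-\tilde z^{(b)}$ is independent of $z^{(<b)},\tilde z^{(<b)}$. Add $\mu^{(b)},\tilde\mu^{(b)}$ to the data, at a cost of $2m-2$ parameters. The identity $C\xi^{(b+1)}=0$ gives $p\ge2m-1$ new independent equations $CA(z^{(b)}-\tilde z^{(b)})=0$. The excess again drops by at least one.

Combining the three deductions gives
$$\eta\le1+(2-\kappa)b-D,\qquad D=(r-2)N+(r'-1)P+(m-r')(b-r')\ge0. \tag{11}$$
If $p\ge2m+k$, then $\kappa\ge2$, so $\eta\le1$ and we are done.

It remains to treat $\kappa=1$ with $m\ge4$. If $b\ge s-1$, the basic excess (7) is at most one. We may thus assume $b\le2N+P+1$. By (11) it suffices to show $D\ge b$. Note that $P\ge2$.

- If $r'=m$, then $r=m$ and $D\ge2N+3P\ge b$.
- If $2\le r'<m$, then $D\ge2(r'-1)+(b-r')\ge b$.
- If $r'=1$ and $b\ge2$, then $D\ge(m-1)(b-1)\ge b$.

Only $b=1$ is left. Then $r=2$, so $\alpha_1$ and $\tilde\alpha_1$ are nonzero, and (9) gives $\dot x,\dot{\tilde x}\in V$. Hence $V$ is constant.

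If both $\dot z$ and $\dot{\tilde z}$ belonged to $\operatorname{span}(z,\tilde z)$, then (10) and $Cx=C\tilde x\ne0$ would make the pair stationary. We may therefore assume that $z,\tilde z,\dot z$ are independent. Take as data
$$v\in S,\qquad \dot v\in S\cap V^2,\qquad \ddot x\in V,\qquad \mu,\tilde\mu,\dot\mu,\qquad u,\dot u.$$
They have at most $(2n-p)+3+2+3(m-1)+2k$ parameters and impose $3n$ independent equations. Since $n>p=2m-1+k$,
$$\eta\le3m+2+2k-n-p\le3-m<0.$$
This completes the proof. ∎

### 5.4. Mode-dependent sensors

**Proof of Theorem 9.** By discarding sensors we may assume $p=k+2$. Fix an edge set $\mathcal E$, and let $I$ be the set of its first indices.

*Step 1: dependent states.* Suppose $x,\tilde x$ are everywhere dependent. After exchanging the copies and shrinking the interval, $\tilde x=\beta x$ with $x\ne0$ and $\beta\ne1$. Let
$$r_0=\dim\operatorname{span}\{e_i-\beta e_j:(i,j)\in\mathcal E\}.$$
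We claim that $|I|\le2r_0$, with equality only if $\beta\equiv-1$.

For $\beta\equiv0$ we have $r_0=|I|$. For $\beta\ne0$, view $\mathcal E$ as an undirected graph on the modes occurring in it. A component with $\nu$ vertices contributes at least $\max\{1,\nu-1\}\ge\nu/2$ to $r_0$. If $|I|=2r_0$, every component has two vertices $i,j\in I$ and contributes exactly one. It then has no loop and contains both $(i,j)$ and $(j,i)$. This forces $\beta^2=1$ and proves the claim.

Let $\ell$ be the first order with $x^{(\ell)}\in\operatorname{span}x^{(<\ell)}$, and apply Lemma 4 with parameter $(A,C)$. The data $x^{(\le\ell)}$ and $(\mu,u,\beta)^{(<\ell)}$ have at most $\ell(n+1+|I|+k)$ parameters. There are $\ell$ fewer if $\beta\equiv-1$.

Equations (6) have rank $n\ell$. Choose $r_0$ independent vectors $e_i-\beta e_j$, and differentiate the corresponding identities $C(e_i-\beta e_j)x=0$ up to order $\ell-1$. This gives $pr_0\ell$ equations on $C$. They are independent because they are triangular with respect to the independent vectors $x^{(<\ell)}$. Since $pr_0\ge2r_0+k$, the claim gives $\eta\le0$.

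*Step 2: general position of the sensors.* For generic $C$, the following two properties hold for all edge sets.

First, consider any of the finitely many spaces $U_0=\mathbb R^I$ or $U_0=\{\nu:(\nu,\nu)\in U\}$. The common kernel of the matrices $C(\nu)$, $\nu\in U_0$, has codimension $\min\{n,p\dim U_0\}$. This is because the matrices $C(\nu)$ for a basis of $U_0$ can be chosen freely.

Second, if $S$ contains an independent pair, then $c=pq$. Indeed, $S$ is defined by $pq$ equations, and an independent pair imposes $pq$ independent equations on $C$. Lemma 4 gives $\dim S\le2n-pq$, because independent pairs are open in $S$.

Fix such a $C$. Lemma 10 excludes $\mu\equiv\tilde\mu$, by applying it to $x-\tilde x$. It also excludes $(x,0)\in S$ and $(0,\tilde x)\in S$ holding identically. We are now in the setting of Section 5.2, with
$$\kappa=(k+1)(q-1)+2,\qquad c_1=\min\{n,p|I|\},\qquad q_1\le|I|-1.$$
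Lemma 11 applies. If $q=1$, the weights are constant, so (8) splits into one relation for each copy and can be chosen with $r=1$. We may therefore assume that the pair is nonstationary, that $r\ge2$, and that $q\ge2$. In particular, $\kappa\ge3$.

*Step 3: the remaining relations.* Let $\bar S$ be the image of $S$ in $(\mathbb R^n/V)^2$, and let $\bar S_2$ be its projection onto the second factor. Since $(x,0)\notin S$, we have $\dim\bar S\ge s-3$.

Suppose first that $\alpha_a\ne0$ for some $a\ge1$, and take the largest such $a$. We claim that (9) imposes at least $\dim\bar S$ conditions on the state derivatives.

If $a=b$, its dependence on $v^{(b)}$ is already injective on $\bar S$. If $a<b$, the variable $v^{(b)}$ contributes the image $\tilde\mu\otimes\bar S_2$. Modulo $\tilde\mu$, the dependence on $v^{(a)}$ is injective on the kernel of $\bar S\to\bar S_2$, because $g_a=\alpha_a\mu$. This proves the claim, and hence
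$$\eta\le(s-\kappa b)+(2b-1)-(s-3)=2-(\kappa-2)b\le1.$$

Suppose instead that $\alpha_1=\dots=\alpha_b=0$. Then $r\ge2$ forces $b\ge2$. There are only $b-1$ normalized coefficients, and (9) has rank $r\dim\bar S_2\ge2(n-c_2-2)$. Also $2n\ge c=pq\ge2p$, so $c_1\ge p$. Therefore
$$\eta\le c-2c_1+3-(\kappa-1)b\le(k+2)(q-2)+1-2(k+1)(q-1)<0.$$

All exceptional sets in Steps 2 and 3 are semialgebraic jointly in $(A,C)$, and they have lower-dimensional fibres over generic $C$. Together with the exceptional sets of Step 1, they lie in a proper algebraic subset. ∎

## 6. Applications

### 6.1. Output feedback

Estimation from short windows allows a controller to alternate between observing and acting, as in Coron (1994) and Shim and Teel (2003). This gives a separation principle under unknown switching.

**Corollary 12.** *Consider $\dot x=A_\sigma x+B_\sigma u$, $y_{\rm m}=C_\sigma x+\omega$, and suppose the unforced system is robustly observable. Suppose a globally Lipschitz feedback $u=\psi(x)$, with $\psi(0)=0$, is globally exponentially stabilizing, uniformly over all switching signals. Then there is a causal controller using only $y_{\rm m}$ such that, for some $K,\lambda>0$ and all $\sigma$,*
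$$|x(t)|\le K\mathrm e^{-\lambda t}|x(0)|+K\|\omega\|_\infty.$$

**Proof.** Choose $T$ so that the state feedback contracts the norm by a factor $1/4$ over time $T$. Divide $[0,T]$ into periods of length $\tau<1$. In each period, apply zero input for time $\tau^2$, compute $\hat x$ by Theorem 7, and apply $\psi(\hat x)$ for the rest of the period.

By (4) and Young's inequality, each estimation error is at most $\tau|x|+K_\tau\|\omega\|_\infty$. Gronwall's inequality then gives
$$\sup_{[0,T]}|x|\le K|x(0)|+K_\tau\|\omega\|_\infty,$$
with $K$ independent of $\tau$. The pauses have total length $T\tau$, and within a period the state moves by at most $\tau$ times a bound of this form. Hence
$$\int_0^T|u-\psi(x)|\,dt\le K\tau|x(0)|+K_\tau\|\omega\|_\infty.$$
Comparison with the state-feedback solution gives $|x(T)|\le(\tfrac14+K\tau)|x(0)|+K_\tau\|\omega\|_\infty$. Choose $K\tau\le1/4$ and iterate. ∎

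Only the unforced system has to be observable here. The hypothesis therefore holds generically with $2m$ common sensors or two mode-dependent sensors, whatever the number of actuators.

### 6.2. Switched DAEs

Algebraic constraints can reduce the number of sensors, because they make common sensors act as mode-dependent ones.

**Corollary 13.** *Fix $E\in\mathbb R^{n\times n}$ with $1\le\operatorname{rank}E\le n-2$. For any $m$ and generic $(A_1,\dots,A_m,C)$ with $C\in\mathbb R^{2\times n}$, the switched DAE*
$$E\dot x=A_\sigma x,\qquad y=Cx$$
*has an observer for $Ex$ that does not use $\sigma$ and satisfies (4) under measurement noise.*

**Proof.** Transform $E$ to $\operatorname{diag}(I,0)$, and partition $x=(x^1,x^2)$, $A_i$ and $C=[C^1\ C^2]$ accordingly. Generically every $A_i^{22}$ is invertible and $C^2$ has rank two. The modes then have index one, solutions are impulse-free, and $x^1$ is continuous (Trenn, 2012). Eliminating $x^2$ gives a system (1) with matrices
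$$A_i^{11}-A_i^{12}(A_i^{22})^{-1}A_i^{21},\qquad C^1-C^2(A_i^{22})^{-1}A_i^{21}.$$
With the other blocks fixed, these depend affinely and surjectively on $(A_i^{11},A_i^{21})$. Theorems 9 and 7 now apply. ∎

## 7. Conclusion

For generic switched linear systems, robust state estimation requires neither knowledge of the switching signal nor a dwell time, provided the number of sensors exceeds a threshold independent of the state dimension. For common sensors and at least four modes, that threshold is exactly $2m-1+k$.

Several questions remain open. For $m=2,3$ we have not decided the case $p=2m-1+k$, and we have not shown that $k+2$ is minimal for mode-dependent sensors. The Hölder exponent is not explicit, and the observer requires a nonconvex optimization. DAEs with mode-dependent $E$ or with Dirac impulses are not covered.
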